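\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\NNef}{\mathrm{NNef}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\num}{\mathrm{num}}
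\newcommand{\triv}{\mathrm{triv}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Asymptotic base loci on arbitrary projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Math classification:} 14C20}

\begin{abstract}
We compute the restricted base locus of a real divisor on an arbitrary projective scheme by means of valuations on finitely many subvarieties. We also determine the singularities at which it must agree with the non-nef locus: these are exactly the points lying on no curve whose general point is multibranch.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an $\R$-Cartier divisor on a projective variety $X$. There are two standard ways to locate the failure of $D$ to be nef. The first, due to Ein, Lazarsfeld, Musta\c t\u a, Nakamaye and Popa \cite{ELMNP}, is the \emph{restricted base locus}
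$$\B_-(D):=\bigcup_A\B(D+A),$$
where $A$ is ample and $\B$ denotes the stable base locus. The second goes back to Nakayama \cite{Nak}. It is the \emph{non-nef locus} $\NNef(D)$, which is swept out by the centers of the geometric valuations $v$ whose numerical vanishing order $v_\num(D)$ is positive (Definition \ref{def:loci}).

Nakayama showed that the two loci agree on smooth complex varieties. Cacciola and Di Biagio extended this to mild singularities:

\begin{theorem}[{\cite[Theorem 1.2]{CDB}}]\label{thm:CDB}
If $(X,\Delta)$ is a complex projective KLT pair with $\Delta\geq0$, then $\B_-(D)=\NNef(D)$ for every pseudoeffective $\R$-Cartier divisor $D$ on $X$.
\end{theorem}

Boucksom, Broustet and Pacienza \cite{BBP} conjectured that normality of $X$ is enough. Analogues of Theorem \ref{thm:CDB} were obtained in positive characteristic by Musta\c t\u a, Sato and Murayama \cite{Mus,Sato,Mur}, and in mixed characteristic by Iwane \cite{Iwa}. Tsakanikas and Xie \cite{TX} treated adjoint divisors of log canonical generalized pairs. Recently Wu \cite{Wu}, in characteristic zero, and Fang, Han and Xia \cite{FHX}, in general, proved the envelope conjecture of Boucksom and Jonsson \cite{BJ} for unibranch varieties. The conjecture of \cite{BBP} is a short consequence of their theorem (Remark \ref{rem:normal}), and the credit for the normal case is theirs. The envelope property is false, however, on every variety that is not unibranch \cite[Theorem 5.12]{BJ}.

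Here we settle the comparison with no assumption on $X$. From now on $X$ is any projective scheme over an algebraically closed field of any characteristic. Call a closed point \emph{multibranch} if it has at least two preimages in the normalization of $X_{\mathrm{red}}$. Let $\Sigma(X)$ be the union of the positive-dimensional irreducible components of the closure of the set of multibranch points. Our first result gives the exact range of validity of Theorem \ref{thm:CDB}.

\begin{theorem}\label{thm:range}
Let $X$ be a projective scheme.
\begin{enumerate}[\rm(1)]
\item For every $\R$-divisor $D$ on $X$ we have $\B_-(D)\setminus\Sigma(X)=\NNef(D)\setminus\Sigma(X)$.
\item Suppose that $X$ is reduced and let $x\in\Sigma(X)$ be a closed point. Then there are a projective birational morphism $X'\to X$, which is an isomorphism outside two closed points different from $x$, and a line bundle $D$ on $X'$, big on every component, such that $x\in\B_-(D)\setminus\NNef(D)$.
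\end{enumerate}
\end{theorem}

So the germ of $X$ at $x$ forces the two loci to agree at $x$ if and only if $x\notin\Sigma(X)$. They can differ at a unibranch point, such as the pinch point of a Whitney umbrella. They can also differ for the log canonical divisor of a semi log canonical surface (Example \ref{ex:slc}).

Our main result describes $\B_-(D)$ everywhere, including along $\Sigma(X)$. We fix a \emph{stratification} $\cS$, that is, a suitable finite set of subvarieties depending only on $X$ (Definition \ref{def:strat}). For a normal variety one can take $\cS=\{X\}$, and for a simple normal crossing variety the usual strata. We then define a number $\sigma_D(v)\in[0,\infty]$ for each geometric valuation $v$ of each stratum, working down from the largest strata.
\begin{itemize}
\item On the irreducible components of $X$ we put $\sigma_D(v)=v_\num(D)$.
\item On a smaller stratum $W$, the values already found on the strata containing $W$ impose base conditions. We let $\sigma_D$ be the numerical vanishing order of $D$ on the normalization of $W$, subject to those conditions.
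\end{itemize}
The precise formulation is Definition \ref{def:sigma}. It involves only the numerical classes of $D$ on the normalized strata.

\begin{theorem}\label{thm:formula}
Let $X$ be a projective scheme with a stratification $\cS$, and let $D$ be an $\R$-divisor on $X$. Then
$$\B_-(D)=\bigcup\{c_X(v)\mid \sigma_D(v)>0\},$$
where $v$ runs over the geometric valuations of the strata and $c_X(v)$ is the center of $v$. Moreover $\sigma_D(v)$ is the limit, as the ample class $A$ tends to $0$, of the asymptotic order along $v$ of the global sections on $X$ of the multiples of $D+A$.
\end{theorem}

In fact we determine all the functions on valuations that are limits of vanishing orders of global sections (Theorem \ref{thm:approx}). The part of $\B_-(D)$ that $\NNef(D)$ misses can be as complicated as the restricted base locus of any divisor on a smooth variety (Proposition \ref{prop:universal}).

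The proofs apply the theorem of \cite{Wu,FHX} to each normalized stratum. The main step is to show that finitely many valuative conditions suffice to extend a power of a section from a union of strata to $X$, with prescribed vanishing (Proposition \ref{prop:extension}). Gluing along the conductor is a classical device, used for instance by Keel \cite{Keel}. The controlled extension of powers of a section is in the spirit of Chen and Moriwaki \cite{CM}. The closest earlier result on non-normal varieties is the regularization theorem \cite[Theorem B]{Wu}. It concerns semicontinuous functions determined by the valuations of $X$ itself, whereas $\sigma_D$ may jump along the smaller strata.

Section 2 contains the definitions and the results that we quote. Section 3 makes the formula explicit on surfaces. Theorem \ref{thm:formula} is proved in Section 4 and Theorem \ref{thm:range} in Section 5.

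\section{Preliminaries}

\subsection{Notation and conventions}

The ground field $k$ is algebraically closed. Varieties are integral, subvarieties are closed, ideals are coherent, and points need not be closed. For a projective scheme $X$ we write $\nu\colon X^\nu\to X$ for the normalization of $X_{\mathrm{red}}$. Pull-backs of divisors are often omitted from the notation.

An \emph{$\R$-divisor} is an element of $\Pic(X)\otimes\R$. It is \emph{rational} if it lies in $\Pic(X)\otimes\Q$. A \emph{$\Q$-section} of a rational divisor $L$ is an element $s\in H^0(X,mL)$, for some sufficiently divisible $m>0$. We pass to powers of sections without further mention, so torsion in $\Pic(X)$ plays no role.

A \emph{semivaluation} $v$ on $X$ is a real valuation, trivial on $k$, of the function field of a subvariety $V$. Its center $c_X(v)$ is a subvariety of $V$. We evaluate $v$ on ideals and on sections of line bundles in the usual way; the value is $\infty$ exactly when they vanish on $V$. For $s\in H^0(X,mL)$ we put
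$$v[s]:=v(s)/m .$$
We denote by $\Val(V)$ the set of \emph{geometric valuations} of $V$. It consists of the trivial valuation $\triv_V$, whose center is $V$, and of the valuations $c\cdot\ord_E$, where $c\in\Q_{>0}$ and $E$ is a prime divisor on a normal birational model of $V$. Under a finite extension of function fields, geometric valuations restrict to geometric valuations.

\begin{remark}\label{rem:general}
Fix finitely many semivaluations $v$ on $X$.
\begin{enumerate}
\item Given $\Q$-sections $s_1,\dots,s_l$ of $L$, a general linear combination $s$ of suitable powers of them satisfies $v[s]=\min_i v[s_i]$ for all these $v$.
\item If $L'-L$ is rational and ample, any $\Q$-section $s$ of $L$ gives a $\Q$-section $s'$ of $L'$ with $v[s']=v[s]$. Just multiply by a general section of a multiple of $L'-L$.
\end{enumerate}
Taking trivial valuations, we see that both operations preserve non-vanishing at a given point.
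\end{remark}

As in \cite{BJ}, for semivaluations on $X$ we write $v\leq w$ if $v(\fa)\leq w(\fa)$ for every ideal $\fa$. This implies $c_X(w)\subseteq c_X(v)$.

\begin{lemma}\label{lem:below}
Let $u$ be a semivaluation on a projective variety $Y$ and let $\fb\neq0$ be an ideal. Then $u(\fb)=\sup\{v(\fb)\mid v\in\Val(Y),\ v\leq u\}$.
\end{lemma}

\begin{proof}
Apply \cite[Theorem 4.1]{dJ} to the blow-up of $\fb$. We get a generically finite surjection $Y'\to Y$, with $Y'$ smooth and projective, such that $\fb\cO_{Y'}$ defines a divisor with simple normal crossing support. Lift $u$ to a semivaluation $u'$ on $Y'$, and let $\eta$ be the generic point of its center. Then $\fb\cO_{Y',\eta}=(z_1^{b_1}\cdots z_l^{b_l})$, where the $z_i$ are part of a regular system of parameters. If $l=0$ we take $v=\triv_Y$.

Otherwise choose rational numbers $0<a_i\leq u'(z_i)$, and let $v'\in\Val(Y')$ be the monomial valuation with $v'(z_i)=a_i$. The valuation ideals of $v'$ in $\cO_{Y',\eta}$ are generated by monomials in the $z_i$, so $v'\leq u'$. The restriction $v$ of $v'$ to $k(Y)$ satisfies $v\leq u$. Finally $v(\fb)=\sum a_ib_i$ tends to $u(\fb)$ as $a_i\to u'(z_i)$.
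\end{proof}

\subsection{Powers of ideals}

We use the following facts about a section $s$ of a line bundle and an ideal $\fa$ on a projective scheme (see \cite[Chapters 1 and 10]{HS}).
\begin{enumerate}[(I1)]
\item The section $s$ is integral over $\fa$ if and only if this holds on each reduced irreducible component.
\item A non-zero ideal $\fa$ on a variety has finitely many \emph{Rees valuations}. They are given by the components of the divisor defined by $\fa$ on its normalized blow-up, and their centers cover the zero set of $\fa$. The section $s$ is integral over $\fa^a$ if and only if $u(s)\geq a\,u(\fa)$ for all Rees valuations $u$.
\item If $s$ is integral over $\fa^a$, there is an integer $c\geq0$ such that $s^j$ lies in $\fa^{aj-c}$ for all large $j$.
\end{enumerate}

\begin{lemma}\label{lem:vanishing}
Let $M$ be an ample line bundle on a projective scheme $Y$. Let $\fb,\fc$ be ideals such that $\fb\otimes M$ is globally generated. Then there is $n_0$ such that
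$$H^1\big(Y,(\fb^i\cap\fc)\otimes M^{i+n}\big)=0\qquad\text{for all } i\geq0,\ n\geq n_0 .$$
\end{lemma}

\begin{proof}
Generating sections of $\fb\otimes M$ make $\bigoplus_i\fb^i\otimes M^i$ a quotient of a polynomial algebra $\mathcal R=\cO_Y[T_0,\dots,T_N]$. Its ideal $\bigoplus_i(\fb^i\cap\fc)\otimes M^i$ is therefore a finitely generated graded $\mathcal R$-module. It has a possibly infinite resolution by finite sums of modules $M^{-a}\otimes\mathcal R(-b)$. Every graded piece of such a module is a direct sum of copies of $M^{-a}$. It now suffices to apply Serre vanishing to $M^{n-a}$ for the finitely many $a$ occurring in the first $\dim Y$ terms of the resolution.
\end{proof}

\subsection{Asymptotic base loci}

\begin{definition}[cf.\ \cite{ELMNP,BBP}]\label{def:loci}
Let $D$ be an $\R$-divisor on a projective scheme $X$, and let $A$ run over the ample $\R$-divisors such that $D+A$ is rational. We put $\B_-(D):=\bigcup_A\B(D+A)$, where $\B(D+A)$ is the set of common zeroes of the $\Q$-sections of $D+A$. For a semivaluation $v$ on $X$ we put
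$$v(X,D):=\sup_A\,\inf\{v[s]\mid s\text{ is a $\Q$-section of $D+A$ on }X\}.$$
If $V$ is an irreducible component of $X$ and $v\in\Val(V)$, we put $v_\num(D):=v(V^\nu,D)$. The \emph{non-nef locus} $\NNef(D)$ is the union of the centers $c_X(v)$ of all such $v$ with $v_\num(D)>0$.
\end{definition}

On a normal variety these are the usual notions. If $D$ is not pseudoeffective on a component $V$, then $v_\num(D)=\infty$ for all $v\in\Val(V)$, so $V\subseteq\NNef(D)$. By Remark \ref{rem:general}(2), the supremum defining $v(X,D)$ is a limit as $A\to0$.

\subsection{Asymptotic orders of vanishing}

\begin{definition}\label{def:L}
Let $V$ be a projective variety and $D$ an $\R$-divisor on it. We let $\cL(V,D)$ consist of the constant function $\infty$ and of the functions $\tau\colon\Val(V)\to\R_{\geq0}$ with the following property. For every ample $A$ on $V^\nu$ with $D+A$ rational, every finite $S\subseteq\Val(V)$ and every $\varepsilon>0$, there is a non-zero $\Q$-section $s$ of $D+A$ on $V^\nu$ with $|v[s]-\tau(v)|<\varepsilon$ for all $v\in S$.
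\end{definition}

By Remark \ref{rem:general}(2), it is enough to test a sequence of divisors $A$ tending to $0$, and $\cL(V,D)$ depends only on the numerical class of $D$ on $V^\nu$.

\begin{lemma}\label{lem:L}
Let $V$ be a subvariety of $X$ and let $D$ be an $\R$-divisor on $X$.
\begin{enumerate}[\rm(1)]
\item The set $\cL(V,D)$ is closed under arbitrary pointwise infima.
\item The function $v\mapsto v(X,D)$ on $\Val(V)$ belongs to $\cL(V,D)$.
\item The least element of $\cL(V,D)$ is $v\mapsto v(V^\nu,D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a finite set $S$, a finite-valued infimum is approximated by the minimum of finitely many members of the family. Now use Remark \ref{rem:general}(1).

(2) If for some $A$ all $\Q$-sections of $D+A$ vanish on $V$, the function is constantly $\infty$. Otherwise it is finite. Indeed, let $E$ be a prime divisor on a normal projective model of $V$, let $H$ be ample on this model, and put $n=\dim V$. Then $\ord_E[s]\,(E\cdot H^{n-1})\leq (D+A)\cdot H^{n-1}$ whenever $s|_V\neq0$. The required approximations are obtained by taking $A$ small and using Remark \ref{rem:general}.

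(3) This function lies in $\cL(V,D)$ by (2), applied on $V^\nu$. By definition it is bounded above by every member of $\cL(V,D)$.
\end{proof}

The deep result that we quote is the following form of the envelope theorem.

\begin{theorem}[Wu; Fang, Han, Xia]\label{thm:envelope}
Let $L$ be an ample rational divisor on a normal projective variety $Y$. Let $\mathcal F$ be a non-empty set of non-zero $\Q$-sections of $L$, and put $\rho(v):=\inf_{s\in\mathcal F}v[s]$. Then there are rational divisors $L_i$ converging numerically to $L$, integers $r_i>0$ and non-zero ideals $\fb_i$ such that $\fb_i\otimes\cO_Y(r_iL_i)$ is globally generated and $v(\fb_i)/r_i$ increases to $\rho(v)$ for every $v\in\Val(Y)$.
\end{theorem}

In the language of \cite{BJ}, the upper semicontinuous regularization of $-\rho$ is $L$-plurisubharmonic by \cite[Theorem A]{FHX}; see also \cite[Theorem A]{Wu}. It is homogeneous, and it equals $-\rho$ on $\Val(Y)$ by \cite[Theorem 5.6]{BJ}. Hence it is a decreasing limit of homogeneous Fubini--Study functions, which are the functions $-v(\fb_i)/r_i$ above. These facts from \cite{BJ} are collected in \cite[\S2.2]{FHX}.

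\begin{corollary}\label{cor:ideal}
Let $Y$ and $L$ be as above. Let $\tau\in\cL(Y,L)$ be finite, let $S\subseteq\Val(Y)$ be finite, and let $0<\lambda<1$. Then there are an integer $r>0$ and an ideal $\fb\neq0$ such that $\fb\otimes\cO_Y(rL)$ is globally generated and
$$v(\fb)\leq r\tau(v)\ \text{ for all }v\in\Val(Y),\qquad v(\fb)\geq\lambda r\tau(v)\ \text{ for all }v\in S .$$
\end{corollary}

\begin{proof}
Choose rational numbers $\mu<\mu'<1$ with $\mu^3>\lambda$. Let $\mathcal F$ be the set of non-zero $\Q$-sections $s$ of $L$ with $v[s]\geq\mu\tau(v)$ for all $v\in S$. We have $\mu'\tau\in\cL(Y,\mu'L)$, and $L-\mu'L$ is ample. So on any finite set containing $S$ the function $\mu'\tau$ is approximated by $\Q$-sections of $L$, and the close approximations lie in $\mathcal F$. Thus $\mathcal F\neq\emptyset$, $\rho\leq\tau$ everywhere, and $\rho\geq\mu\tau$ on $S$.

In Theorem \ref{thm:envelope} take $i$ so large that $v(\fb_i)/r_i\geq\mu\rho(v)$ on $S$ and $L-\mu L_i$ is ample. For $r$ sufficiently divisible, $\fb:=\fb_i^{r\mu/r_i}$ has the required properties.
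\end{proof}

\subsection{Stratifications}

\begin{definition}\label{def:strat}
A \emph{stratification} of $X$ is a finite set $\cS$ of subvarieties, called \emph{strata}, which contains the irreducible components of $X$ and satisfies the following for all $V,W\in\cS$.
\begin{enumerate}[(S1)]
\item The irreducible components of the non-normal locus of $V$ are strata.
\item The image in $X$ of each irreducible component of the preimage of $W$ in $V^\nu$ is a stratum.
\end{enumerate}
We put $\Val(\cS):=\bigsqcup_{V\in\cS}\Val(V)$. We write $\partial V$ for the union of the strata properly contained in $V$.
\end{definition}

Every finite set of subvarieties is contained in a stratification. Indeed, a subvariety produced by (S1) has dimension less than $\dim V$. One produced by (S2) lies in $V\cap W$, so it is $V$, or $W$, or has smaller dimension than both. By descending induction on the dimension, closing up under the two operations gives a finite set.

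By (S2), an intersection of strata is a union of strata. Hence every point $x$ lies in a smallest stratum $V$. Then $x\notin\partial V$, so $V$ is normal at $x$.

Let $W\subsetneq V$ be strata, $v\in\Val(V)$ and $w\in\Val(W)$. We write $v\prec w$ if there is a semivaluation $w'$ on $V^\nu$ lying over $w$ such that $v\leq w'$ on $V^\nu$. In this case $v(s)\leq w(s)$ for every section $s$ of a line bundle on $X$. Note that $\triv_V\prec w$ always holds.

\begin{definition}\label{def:admissible}
A function $\sigma\colon\Val(\cS)\to[0,\infty]$ is \emph{admissible} for $D$ if
\begin{enumerate}
\item[(A1)] its restriction to $\Val(V)$ belongs to $\cL(V,D)$ for every stratum $V$;
\item[(A2)] $\sigma(v)\leq\sigma(w)$ whenever $v\prec w$.
\end{enumerate}
We put $N(\sigma):=\bigcup\{c_X(v)\mid v\in\Val(\cS),\ \sigma(v)>0\}$.
\end{definition}

\begin{definition}\label{def:sigma}
We define $\sigma_D\colon\Val(\cS)\to[0,\infty]$ recursively. Suppose that it has been defined on all strata properly containing $W$. For $w\in\Val(W)$ put
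$$\beta_W(w):=\sup\{\sigma_D(v)\mid v\prec w\},\qquad \sup\emptyset:=0 .$$
On $\Val(W)$, let $\sigma_D$ be the least $\tau\in\cL(W,D)$ with $\tau\geq\beta_W$. It exists by Lemma \ref{lem:L}(1). The \emph{stratified non-nef locus} of $D$ is $\NNef_\cS(D):=N(\sigma_D)$.
\end{definition}

By construction $\sigma_D$ is the least admissible function for $D$. By Lemma \ref{lem:L}(3) it equals $v_\num(D)$ on the components of $X$. Thus $\NNef(D)\subseteq\NNef_\cS(D)$.

\section{Some special cases}

Before proving that $\NNef_\cS(D)=\B_-(D)$, we compute the stratified non-nef locus in low dimension.

Strata of dimension zero contribute nothing new. Indeed, if $W$ is a point and $\sigma_D(\triv_W)>0$, then $\sigma_D(v)>0$ for some $v\prec\triv_W$, and $W\subseteq c_X(v)$.

If $C$ is a curve, the finite members of $\cL(C,D)$ are the functions that vanish at $\triv_C$ and are otherwise given by
\begin{equation}\label{eq:curve}
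c\cdot\ord_p\mapsto c\,a_p\quad(p\in C^\nu),\qquad\text{where } a_p\geq0\ \text{ and }\ \sum_pa_p\leq D\cdot C .
\end{equation}
This holds because a rational divisor of positive degree on $C^\nu$ is ample.

Now let $X$ be a reduced surface with smooth normalization. Suppose that $\nu^*D$ is pseudoeffective, with Zariski decomposition $P+N$. For a curve $C\not\subseteq\nu(\Supp N)$ we define a divisor on $C^\nu$ by
$$N_C:=\sum_{p\in C^\nu}\Big(\max_{\Gamma,q}\frac{\ord_q(N|_{\Gamma^\nu})}{e_q}\Big)\,p .$$
Here $\Gamma$ runs over the curves of $X^\nu$ above $C$, the point $q\in\Gamma^\nu$ lies over $p$, and $e_q$ is the ramification index.

\begin{proposition}\label{prop:surfaces}
In this situation $\NNef_\cS(D)$ is the union of $\NNef(D)=\nu(\Supp N)$ and of the curves $C\in\cS$, not contained in $\nu(\Supp N)$, such that $D\cdot C<\deg N_C$.
\end{proposition}

\begin{proof}
On the components of $X$ we have $\sigma_D(v)=v_\num(D)=v(N)$; see \cite[\S III.1]{Nak}. Let $C\in\cS$ be a curve not contained in $\nu(\Supp N)$. Lemma \ref{lem:below}, applied to the ideal of $\Supp N$, shows that $\beta_C(\ord_p)$ is the coefficient of $p$ in $N_C$. If $\deg N_C>D\cdot C$, then $\sigma_D=\infty$ on $\Val(C)$ by \eqref{eq:curve}, so $C\subseteq\NNef_\cS(D)$. Otherwise $\sigma_D=\beta_C$ on $\Val(C)$, and the corresponding centers already lie in $\nu(\Supp N)$.
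\end{proof}

The two loci of Definition \ref{def:loci} agree for $K_X+\Delta$ when $(X,\Delta)$ is a complex log canonical pair \cite{TX}. This does not extend to semi log canonical pairs. As in Koll\'ar's examples \cite{Kol}, the reason is that the two sides of a double curve impose different conditions on it.

\begin{example}\label{ex:slc}
Let $k=\C$. Take a line $\ell\subset\PP^2$ and two disjoint sets $R_1,R_2\subset\ell$ of five points each. For $i=1,2$ let $X_i$ be the blow-up of $\PP^2$ at $R_i$. Let $E_i$ be its reduced exceptional divisor and $H_i$ the pull-back of a line. Let $Q_i\subset X_i$ be a smooth plane quintic meeting $\ell$ exactly in $R_{3-i}$.

Glue $X_1$ and $X_2$ along the strict transform $C$ of $\ell$. The result is a simple normal crossing surface $X$. It is projective, because ample bundles on $X_1$ and $X_2$ of equal degree on $C$ glue. The divisors $E_i+Q_i$ cut the same ten points on $C$, so they glue to a Cartier divisor $2\Delta$. The pair $(X,\Delta)$ is semi log canonical, and $D:=K_X+\Delta$ satisfies
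$$D|_{X_i}=K_{X_i}+C+\tfrac12(E_i+Q_i)\sim_\Q\tfrac12H_i+\tfrac12E_i .$$
Hence $\NNef(D)=E_1\cup E_2$, while $D\cdot C=3<5=\deg N_C$. By Proposition \ref{prop:surfaces} and Theorem \ref{thm:formula},
$$\B_-(K_X+\Delta)=E_1\cup E_2\cup C .$$
Since $D|_C$ is ample, even the union of the loci $\NNef(D|_V)$ over all subvarieties $V$ is smaller than $\B_-(D)$.
\end{example}

\section{Main results}

We will show that every admissible function is a limit of vanishing orders of global sections. We first treat ample divisors. The idea is to construct a section on one stratum and to extend it to $X$ one stratum at a time. Corollary \ref{cor:ideal} replaces the infinitely many conditions on the next stratum by a single ideal. The Rees valuations of that ideal along the boundary then tell us which conditions to require at the previous step. Unions of strata carry the reduced structure.

\begin{proposition}\label{prop:extension}
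Let $X$ be reduced, let $L$ be an ample rational divisor, and let $\sigma$ be admissible for $L$. Let $Z$ be a union of strata, let $S\subseteq\Val(\cS)$ be finite, and let $0<\lambda<1$. Then there are a finite set $S'$ of geometric valuations of strata contained in $Z$, and a number $0<\lambda'<1$, with the following property.

If a $\Q$-section $t$ of $L|_Z$ satisfies $w[t]\geq\lambda'\sigma(w)$ for all $w\in S'$, then a power of $t$ extends to a $\Q$-section $s$ of $L$ on $X$ with $v[s]\geq\lambda\sigma(v)$ for all $v\in S$.
\end{proposition}

\begin{proof}
The strata contained in a union of strata form a stratification of it, and the restriction of $\sigma$ is admissible. If $Z\subseteq Z_1\subseteq X$, the statements for $(Z_1,X)$ and $(Z,Z_1)$ imply the statement for $(Z,X)$. Adding the missing strata in order of increasing dimension, we may therefore assume that
$$X=Z\cup V,\qquad V\in\cS,\qquad V\cap Z=\partial V .$$
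Every stratum other than $V$ then lies in $Z$. Fix a rational $\lambda'\in(0,1)$ with $\lambda'^2>\lambda$, and put $S\setminus\Val(V)$ into $S'$. Only the valuations in $S\cap\Val(V)$ remain to be dealt with.

Suppose first that $\sigma=\infty$ on $\Val(V)$. By (A2), $\sigma(\triv_W)=\infty$ for every stratum $W\subseteq\partial V$. Put these valuations into $S'$. Then $t$ vanishes on $\partial V$, so a power of $t$ vanishes on the scheme-theoretic intersection of $Z$ and $V$. This power glues with the zero section on $V$, and we are done.

Suppose now that $\sigma$ is finite on $\Val(V)$, and put $Y:=V^\nu$. Corollary \ref{cor:ideal} gives $r$ and $\fb\subseteq\cO_Y$ such that $\fb\otimes\cO_Y(rL)$ is globally generated and
\begin{equation}\label{eq:b}
v(\fb)\leq r\sigma(v)\ \text{ on }\Val(V),\qquad v(\fb)\geq\lambda'r\sigma(v)\ \text{ on }S\cap\Val(V).
\end{equation}

\emph{Choice of $S'$.} Let $T$ be a reduced irreducible component of the preimage of $Z$ in $Y$. By (S2) its image is a stratum $W\subsetneq V$, and $T\to W$ is finite. Let $R_T$ be the set of Rees valuations of $\fb\cO_T$ if this ideal is non-zero, and let $R_T=\{\triv_T\}$ otherwise. For $u\in R_T$ let $w\in\Val(W)$ be its restriction to $k(W)$. We put all these $w$, for all $T$, into $S'$.

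If $v\in\Val(V)$ and $v\leq u$ on $Y$, then $v\prec w$. Hence $v(\fb)\leq r\sigma(v)\leq r\sigma(w)$ by \eqref{eq:b} and (A2). Lemma \ref{lem:below} now gives
\begin{equation}\label{eq:trace}
u(\fb)\leq r\sigma(w).
\end{equation}

Let $t$ be as in the statement. After passing to a power, we may assume that $t\in H^0(Z,mL)$, that $m/r$ and $a:=\lambda'm/r$ are integers, and that $t$ extends to some $\tilde t\in H^0(X,mL)$. By \eqref{eq:trace} we have $u(\tilde t)\geq a\,u(\fb)$ for all $u\in R_T$. So $\tilde t|_T$ is integral over $\fb^a\cO_T$: this is (I2) if $\fb\cO_T\neq0$, and otherwise $\tilde t|_T=0$.

\emph{Correction of $\tilde t$.} Let $\fc$ be the product of $\cI_Z$ and the conductor of $X^\nu\to X$. It is an ideal of both $\cO_X$ and $\nu_*\cO_{X^\nu}$. Its zero set is $Z$, because $X\setminus Z=V\setminus\partial V$ is normal. It is zero on the components of $X^\nu$ other than $Y$, so we may regard it as an ideal on $Y$. In this way a section of $\fc\otimes\cO_Y(nL)$ is also a section of $nL$ on $X$ that vanishes on $Z$.

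Let $Z'\subseteq Y$ be the subscheme defined by $\fc$. Its reduced components are the varieties $T$. By (I1), $\tilde t|_{Z'}$ is integral over $\fb^a\cO_{Z'}$. By (I3) there is $c\geq0$ such that, for all large $j$,
$$\tilde t^{\,j}|_{Z'}\in H^0\big(Z',\fb^{aj-c}\cO_{Z'}(jmL)\big).$$
The kernel of $\fb^{aj-c}\to\fb^{aj-c}\cO_{Z'}$ is $\fb^{aj-c}\cap\fc$. Moreover
$$jm/r-(aj-c)\geq(1-\lambda')jm/r\longrightarrow\infty .$$
By Lemma \ref{lem:vanishing} with $M=\cO_Y(rL)$, for large $j$ the section $\tilde t^{\,j}|_{Z'}$ lifts to
$$s'\in H^0\big(Y,\fb^{aj-c}\otimes\cO_Y(jmL)\big).$$
The difference $s'-\tilde t^{\,j}|_Y$ is a section of $\fc\otimes\cO_Y(jmL)$. It therefore comes from a section $e$ on $X$ vanishing on $Z$. Then $s:=\tilde t^{\,j}+e$ restricts to $t^j$ on $Z$ and pulls back to $s'$ on $Y$. For $v\in S\cap\Val(V)$ and $j$ large, \eqref{eq:b} gives
$$v[s]\geq\frac{aj-c}{jm}\,v(\fb)\geq\Big(\lambda'-\frac{cr}{jm}\Big)\lambda'\sigma(v)\geq\lambda\sigma(v).$$
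This completes the proof.
\end{proof}

Let $S\subseteq\Val(\cS)$ be finite. We say that a $\Q$-section $s$ is \emph{$\varepsilon$-close to $\sigma$ on $S$} if, for each $v\in S$, either $v[s]=\sigma(v)=\infty$, or both are finite and $|v[s]-\sigma(v)|<\varepsilon$.

\begin{theorem}\label{thm:approx}
Let $X$ be a projective scheme with a stratification $\cS$, and let $D$ be an $\R$-divisor. For a function $\sigma\colon\Val(\cS)\to[0,\infty]$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item The function $\sigma$ is admissible for $D$.
\item For every ample $A$ with $D+A$ rational, every finite $S\subseteq\Val(\cS)$ and every $\varepsilon>0$, some $\Q$-section $s$ of $D+A$ on $X$ is $\varepsilon$-close to $\sigma$ on $S$.
\end{enumerate}
If these hold and $x\in X\setminus N(\sigma)$, then $s$ can be chosen with $s(x)\neq0$.
\end{theorem}

\begin{proof}
Assume (2). Then (A1) follows by restricting sections to the strata. Condition (A2) follows from the inequality $v[s]\leq w[s]$ for $v\prec w$.

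Assume (1). We prove (2) together with the last assertion. If no point $x$ is given, the conditions involving it are to be ignored.

\emph{Step 1.} Suppose that $X$ is reduced and that $D=L$ is rational and ample. We show that $s$ can be found among the $\Q$-sections of $L$ itself.

Fix $0<\lambda<1$. Let $V$ be a stratum on which $\sigma$ is finite, and let $v_0\in\Val(V)$. We claim that there is a $\Q$-section $s$ of $L$ on $X$ with
\begin{equation}\label{eq:claim}
v[s]\geq\lambda\sigma(v)\ \text{ for all }v\in S,\qquad v_0[s]<\sigma(v_0)+\varepsilon,
\end{equation}
and with $s(x)\neq0$ if $V$ is the smallest stratum containing $x$. Note that $\sigma$ is finite on that stratum, since $x\notin N(\sigma)$.

Apply Proposition \ref{prop:extension} with $Z=V$ to get $S'$ and $\lambda'$. Then apply Corollary \ref{cor:ideal} on $V^\nu$ to $\sigma$, to the set $S'\cap\Val(V)$ and to some $\lambda''\in(\lambda',1)$. We obtain $r$ and $\fb$. Let $\fc$ be the product of $\cI_{\partial V}\subseteq\cO_V$ and the conductor of $V$. Choose $n$ such that $\fc\otimes\cO_{V^\nu}(nL)$ is globally generated. Let $g$ be a general section of this sheaf, and let $b$ be a general section of $\fb\otimes\cO_{V^\nu}(rL)$.

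The product $t_j:=gb^j$ is a section on $V$ which vanishes on $\partial V$. For $v\in(S'\cap\Val(V))\cup\{v_0\}$ we have $v[t_j]\to v(\fb)/r$ as $j\to\infty$. So for large $j$ the section $t_j$ satisfies the hypothesis of Proposition \ref{prop:extension}, and $v_0[t_j]<\sigma(v_0)+\varepsilon$. Extending a power of $t_j$ gives \eqref{eq:claim}.

Suppose that $V$ is the smallest stratum containing $x$. Then $V$ is normal at $x$ and $\fc$ is trivial there. The ideal $\fb$ is also trivial at $x$. Otherwise $x$ would lie on the center of a Rees valuation $u$ of $\fb$, and $\sigma(u)\geq u(\fb)/r>0$ would give $x\in N(\sigma)$. Hence $t_j(x)\neq0$, and the claim is proved.

Take one such section for each $v_0\in S$ with $\sigma(v_0)<\infty$, and one which does not vanish at $x$. Let $s$ be a general linear combination of their powers, or $s=0$ if there are none. Then $s(x)\neq0$, and $s$ is $\varepsilon$-close to $\sigma$ on $S$ provided that $\lambda$ is close enough to $1$.

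\emph{Step 2.} In general, choose an ample $A_1$ such that $D+A_1$ is rational and $A-A_1$ is ample. Choose a very ample line bundle $H$ such that $L:=D+A_1+H$ is ample. Let $h\in H^0(X,H)$ be general. Then $h$ is a non-zero-divisor, $h(x)\neq0$, and $h$ vanishes identically on no stratum and on no center of a valuation in $S$. The function
$$\sigma'(v):=\sigma(v)+v(h)$$
is admissible for $L$. It equals $\sigma$ on $S$, and $x\notin N(\sigma')$.

Fix a rational $\lambda\in(0,1)$ such that $A-A_1-(1-\lambda)H$ is ample. Enlarge $S$ by the valuations $\ord_E$, where $E$ runs over the components of the divisor of $h$ on $X^\nu$. Apply Step 1 to $\sigma'$ on $X_{\mathrm{red}}$, with a small enough error. We get a $\Q$-section $s_1$ of $L$ which is $\varepsilon$-close to $\sigma$ on the original set $S$ and satisfies
$$s_1(x)\neq0,\qquad \ord_E[s_1]\geq\lambda\ord_E(h)\ \text{ for all }E .$$

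Since $L$ is ample, after passing to a power we may assume that $s_1$ is a section of $mL$ on $X$ and that $a:=\lambda m$ is an integer. By (I1) and (I2), $s_1$ is integral over $(h)^a$. By (I3) we can write $s_1^j=h^{aj-c}s_2$ for all large $j$, with $c$ independent of $j$. Here $s_2$ is a $\Q$-section of
$$D+A_1+\Big(1-\lambda+\frac{c}{jm}\Big)H .$$
It satisfies $s_2(x)\neq0$, and $v[s_2]=v[s_1]$ on the original set $S$. For large $j$ the difference between $D+A$ and this divisor is ample. We conclude by Remark \ref{rem:general}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We have to show that $\sigma_D(v)=v(X,D)$ on $\Val(\cS)$ and that $\B_-(D)=N(\sigma_D)$.

The function $v\mapsto v(X,D)$ satisfies (A1) by Lemma \ref{lem:L}(2), and it clearly satisfies (A2). Since $\sigma_D$ is the least admissible function, $\sigma_D(v)\leq v(X,D)$. Theorem \ref{thm:approx}, applied to $\sigma_D$, gives the opposite inequality.

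If $\sigma_D(v)>0$, then for some $A$ all $\Q$-sections of $D+A$ vanish on $c_X(v)$. Hence $N(\sigma_D)\subseteq\B_-(D)$. If $x\notin N(\sigma_D)$, the last assertion of Theorem \ref{thm:approx} shows that $x\notin\B(D+A)$ for every $A$.
\end{proof}

In particular $\NNef_\cS(D)$ does not depend on $\cS$. Since any subvariety belongs to some stratification, the theorem computes $v(X,D)$ for every geometric valuation of every subvariety of $X$.

\begin{remark}\label{rem:normal}
If $X$ is normal, its components form a stratification, and we get $\B_-(D)=\NNef(D)$. Proposition \ref{prop:extension} is not needed in this case, which rests only on Theorem \ref{thm:envelope}.

Our argument is not effective. On KLT pairs the proof in \cite{CDB} also gives a fixed ample $G$ with $\mathrm{Bs}|pD+G|\subseteq\NNef(D)$ for all big line bundles $D$ and all $p\geq1$. We do not obtain such a uniform twist.
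\end{remark}

\section{Multibranch singularities}

\subsection{Characterization of the equality}

We now prove the two parts of Theorem \ref{thm:range}. Let $M$ be the closure of the set of multibranch points of $X$.

\begin{proof}[Proof of Theorem \ref{thm:range}(1)]
Theorem \ref{thm:formula} gives $\NNef(D)\subseteq\B_-(D)$. Let $x\notin\Sigma(X)\cup\NNef(D)$, and let $A$ be ample with $D+A$ rational. By Remark \ref{rem:normal}, the finite set $\nu^{-1}(x)$ does not meet $\B_-(\nu^*D)$. So there is a $\Q$-section $s$ of $D+A$ on $X^\nu$ which vanishes at no point of $\nu^{-1}(x)$.

Fix a stratification. We define a function $\sigma$ on each stratum $V$ as follows.
\begin{itemize}
\item If $x\notin V$, we put $\sigma=\infty$.
\item If $x\in V\subseteq M$, then $V=\{x\}$ is an isolated point of $M$, because $x\notin\Sigma(X)$. We put $\sigma=0$.
\item If $x\in V\not\subseteq M$, there is a unique subvariety $\tilde V\subseteq X^\nu$ mapping onto $V$, and $k(\tilde V)/k(V)$ is purely inseparable. Each $v\in\Val(V)$ has a unique extension $\tilde v$ to $k(\tilde V)$. We put $\sigma(v)=\tilde v[s]$.
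\end{itemize}
In the last case $s|_{\tilde V}\neq0$, and some power of it is a rational section on $V$. This power is integral over $\cO_V$, so it is a regular section $s_V$ on $V^\nu$. We have $\sigma(v)=v[s_V]$. Thus (A1) holds for $D+A$.

To check (A2), let $v\prec w$, with $v\in\Val(V)$ and $w\in\Val(W)$. We may assume that $x\in W$, and then $V$ is of the third kind. Let $w'$ be a semivaluation on $V^\nu$ over $w$ with $v\leq w'$. Lift $w'$ to $\tilde V^\nu$, and let $w''$ be its image on $X^\nu$. Then
$$\sigma(v)=v[s_V]\leq w'[s_V]=w''[s],$$
and $w''$ lies over $w$. If $W\not\subseteq M$, then $w''=\tilde w$. If $W=\{x\}\subseteq M$, then $w''[s]=0$. In both cases $w''[s]=\sigma(w)$.

So $\sigma$ is admissible for $D+A$. The set $N(\sigma)$ is contained in the union of $\nu(\{s=0\})$ and of the strata that do not contain $x$. Hence $x\notin N(\sigma)$. By Theorem \ref{thm:approx}, $x\notin\B(D+A+A')$ for every ample rational $A'$. Since $A$ and $A'$ are arbitrary, $x\notin\B_-(D)$.
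\end{proof}

For the converse we imitate Example \ref{ex:slc} along a curve through $x$. We impose two base conditions on the normalization, each of which uses about two thirds of the degree available on the curve.

\begin{proof}[Proof of Theorem \ref{thm:range}(2)]
Put $Y:=X^\nu$ and fix an ample line bundle $H$ on $X$.

\emph{Step 1: an ideal on $Y$.} The multibranch points form a constructible set. Since $x\in\Sigma(X)$, there is an irreducible curve $C\ni x$ whose general point is multibranch. Let $\tilde C$ be the reduced union of the one-dimensional components of $\nu^{-1}(C)$. Either $\tilde C$ is reducible, or it has separable degree at least $2$ over $C$.

Choose general points $y_1,y_2\in\tilde C$, on different components if $\tilde C$ is reducible. Their images $p_1,p_2$ are distinct smooth points of $C$, different from $x$. The ramification index $e_i$ at $y_i$ is the inseparable degree over $C$ of the component through $y_i$. So in both cases the divisor $e_1y_1+e_2y_2$ has degree at most $\deg(\Gamma/C)$ on each component $\Gamma$ of $\tilde C$.

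Put $\ell:=H\cdot C$ and $T:=2\ell(e_1y_1+e_2y_2)$. Then $3H|_{\tilde C}-T$ is ample. Let $\fb\subseteq\cO_Y$ be the ideal of the finite subscheme $mT\subseteq\tilde C$. Serre's theorems and the exact sequence
$$0\to\cI_{\tilde C}\to\fb\to\cO_{\tilde C}(-mT)\to0$$
show that $\fb\otimes\cO_Y(3mH)$ is globally generated for large $m$. Fix such an $m\geq2$. Let $u_1,\dots,u_l$ be the Rees valuations of $\fb$, normalized to have value group $\mathbb Z$. Their centers on $X$ are $p_1$ and $p_2$.

\emph{Step 2: a Cartier divisor on a modification of $X$.} Put $U:=X\setminus\{p_1,p_2\}$. We construct a projective birational morphism $\mu\colon X'\to X$, with $X'$ reduced, which is an isomorphism over $U$. We also construct an effective Cartier divisor $F$ on $X'$, disjoint from $U$, such that
\begin{equation}\label{eq:F}
v(F)\leq v(\fb),\qquad u_i(F)=u_i(\fb)
\end{equation}
for all geometric valuations $v$ of the components of $X$ and all $i$.

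Let $u=u_i$. It is a valuation of a component $V$ of $X$, of dimension $n$ say, and its center is a point $p\in\{p_1,p_2\}$. Choose $f_0,\dots,f_{n-1}\in\mathfrak m_p$ with the same finite value under $u$, such that the residues of the $f_j/f_0$, for $j\geq1$, are algebraically independent. For large $N$, the center of $u$ on the blow-up of $(f_0,\dots,f_{n-1})+\mathfrak m_p^N$ has dimension $n-1$. Let $X_0$ be the blow-up of $X$ along the product of these ideals over all $i$. Let $X_1\to X_0$ be the normalization of $X_0$ in $U$, a finite morphism which is an isomorphism over $U$.

The points of $V\cap U$ at which $X$ is not normal form a set of dimension at most $n-1$. Its closure in $X_0$ therefore does not contain the center of $u$, which has dimension $n-1$ and is disjoint from $U$. So, near the generic point of this center, $V\cap U$ is normal and is open and closed in $U$. It follows that $X_1$ is normal at the generic point of the center $\Gamma_i$ of $u_i$ on $X_1$, and that $u_i=\ord_{\Gamma_i}$.

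Let $\fa\subseteq\cO_{X_1}$ be the ideal of functions vanishing to order at least $u_i(\fb)$ along each $\Gamma_i$. On $X_1^\nu$, which maps to $Y$, consider the inclusion $\fb\cO_{X_1^\nu}\subseteq\fa\cO_{X_1^\nu}$. It holds outside the preimage of $\bigcup\Gamma_i$, and it holds over the generic points of the $\Gamma_i$. Hence there are a closed subset $B\subseteq\bigcup\Gamma_i$, containing no $\Gamma_i$, and an integer $q>0$ such that
$$\cI_B^q\cdot\fb\,\cO_{X_1^\nu}\subseteq\fa\,\cO_{X_1^\nu}.$$
Let $X'$ be the blow-up of $X_1$ along $\fa\cdot(\fa+\cI_B^q)$. Both factors become invertible on $X'$, so we can define an effective Cartier divisor $F$ by
$$\fa\,\cO_{X'}=(\fa+\cI_B^q)\cdot\cO_{X'}(-F).$$
Then $v(F)=\max\{0,v(\fa)-q\,v(\cI_B)\}$. Since $u_i(\cI_B)=0$ and $u_i(\fa)=u_i(\fb)$, this proves \eqref{eq:F}.

\emph{Step 3: conclusion.} Put
$$D:=(3m+1)\mu^*H-F .$$
By \eqref{eq:F}, the sections of $\fb\otimes\cO_Y(3mH)$ give sections of $D-\mu^*H$ on the normalization of $X'$. They have no common zero over $U$. Hence $D$ is big on every component, and $\NNef(D)\subseteq\mu^{-1}\{p_1,p_2\}$. In particular $x\notin\NNef(D)$.

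Suppose that $x\notin\B_-(D)$. Let $A'$ be an ample line bundle on $X'$. For large $N$ the sheaf $\mu_*\cO_{X'}(-A')\otimes\cO_X(NH)$ is globally generated, so $N\mu^*H-A'$ has a section that does not vanish at $x$. Since $x\notin\B(D+\frac1{2N}A')$, we get $x\notin\B(D+\frac12\mu^*H)$. So for some $j>0$ there is a section $s$ of $d\mu^*H$, where $d=j(3m+\frac32)$, which vanishes along $jF$ and not at $x$.

The pull-back of $s$ to the normalization of $X'$ descends to a section $s_Y$ on $Y$. By \eqref{eq:F} and (I2), $s_Y$ is integral over $\fb^j$. Hence $s_Y|_{\tilde C}$ vanishes to order at least $2jm\ell e_i$ at $y_i$.

The strict transform of $C$ in $X'$ maps isomorphically to $C$, because $C$ is smooth at $p_1$ and $p_2$. So $s$ restricts to a non-zero section $t$ of $dH|_C$. The pull-back of $t$ to $\tilde C$ is $s_Y|_{\tilde C}$, since the two agree over $U$. Thus $t$ vanishes to order at least $2jm\ell$ at both $p_1$ and $p_2$. This gives
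$$4jm\ell\leq d\ell=j\big(3m+\tfrac32\big)\ell,$$
which contradicts $m\geq2$.
\end{proof}

\subsection{Applications}

In Proposition \ref{prop:surfaces} the restricted base locus is obtained from the non-nef locus by adding whole strata. In higher dimension there is no such restriction, even for two smooth components meeting transversally.

\begin{proposition}\label{prop:universal}
Let $G$ be an $\R$-divisor on a smooth complex projective variety $W$ of positive dimension. Then there are a projective simple normal crossing scheme $X=X_1\cup X_2$ with $X_1\cap X_2=W$, smooth divisors $E_i\subset X_i$ not containing $W$, and an $\R$-divisor $D$ on $X$, big on both components, such that
$$\NNef(D)=E_1\cup E_2,\qquad\B_-(D)=E_1\cup E_2\cup\B_-(G).$$
\end{proposition}

\begin{proof}
Choose a very ample $H$ on $W$ with $G+H$ ample, and general members $F_1,F_2\in|H|$. Let $\pi_i\colon X_i\to W\times\PP^1$ be the blow-up of $F_i\times\{0\}$, with exceptional divisor $E_i$. The strict transform of $W\times\{0\}$ is a copy of $W$, on which $E_i$ cuts out $F_i$.

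Glue $X_1$ and $X_2$ along $W$. The result $X$ is projective, because for large $n$ the ample bundles $n\pi_i^*(H\boxtimes\cO(1))-E_i$ agree on $W$. The divisors
$$D_i:=\pi_i^*\big((G+H)\boxtimes\cO(1)\big)+E_i$$
both restrict to $G+2H$ on $W$, so they glue to an $\R$-divisor $D$.

Take $\cS=\{X_1,X_2,W\}$. Since $D_i-E_i$ is the pull-back of an ample divisor and $E_i$ is exceptional, $\sigma_D(v)=v(E_i)$ on $\Val(X_i)$. By Lemma \ref{lem:below},
$$\beta_W(w)=\max\{w(F_1),w(F_2)\}.$$
The function $\tau_0(w):=w(F_1+F_2)+w_\num(G)$ belongs to $\cL(W,D)$ and satisfies $\tau_0\geq\beta_W$.

Conversely, let $\tau\in\cL(W,D)$ be finite with $\tau\geq\beta_W$, and let $\varepsilon>0$ be rational. The $\Q$-sections of $G+2H+A$ approximating $\tau$ can be chosen to vanish along $(1-\varepsilon)(F_1+F_2)$. Removing this divisor gives $\Q$-sections of $G+2\varepsilon H+A$. Letting $A$ and $\varepsilon$ tend to $0$, we find $\tau\geq\tau_0$.

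Hence $\sigma_D=\tau_0$ on $\Val(W)$. The statement follows from Theorem \ref{thm:formula}, since $F_i\subset E_i$ and $\NNef(G)=\B_-(G)$.
\end{proof}

\begin{example}
Let $W$ be the blow-up of $\PP^3$ at nine very general points. Lesieutre \cite{Les} constructed an $\R$-divisor $G$ on $W$ for which $\B_-(G)$ is a Zariski dense countable union of curves. Proposition \ref{prop:universal} then gives an $\R$-divisor $D$ on a simple normal crossing fourfold such that $\NNef(D)$ is Zariski closed and $\B_-(D)$ is not.
\end{example}

\end{document}
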